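# Evaporating black holes form no photosphere, whatever the collision rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In models with gravity at the TeV scale, cosmic ray collisions can produce black holes with a temperature $T$ far above $m_e$ and $\Lambda_{QCD}$. The absence of a cold photosphere or chromosphere around them has so far been inferred from perturbative estimates of how often the emitted particles interact. We prove that in local kinetic theory no such shell forms, however often they interact. Let the energy be released inside a radius $R\sim1/T$. For massless particles, the rms radius of the source as seen from far away is at most $2R$, the entropy is at most a constant times that of the Hawking flux, and quanta below $\omega$ carry a fraction $O(\omega^2/T^2)$ of a steady luminosity, unless they form a highly occupied Bose field. For fermions of mass $m\ll T$, collisions raise the steady multiplicity by at most a factor $O(\ln^{1/4}(T/m))$. The bounds are explicit and extend to short, anisotropic bursts, for any number of extra dimensions.

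## 1 Introduction

If there are $n$ large extra dimensions, the fundamental scale of gravity $M_D$ may be close to a TeV [1]. Ultrahigh energy cosmic rays could then form black holes (BHs) of mass $10^4$–$10^{11}$ GeV, which evaporate at a temperature $T=(n+1)/4\pi r_H$, where $r_H$ is the horizon radius. Mastromatteo, Draggiotis and Masip [2] argued that these BHs develop neither a photosphere nor a chromosphere, and on that basis obtained their spectrum of stable particles.

The question goes back to Heckler [3]. He proposed that above $T_c\approx45$ GeV bremsstrahlung and pair production degrade the radiation to energies $\sim m_e(T/T_c)^{1/2}$, with a similar effect in QCD at much lower $T$. A test particle simulation [4] and a viscous fluid solution [5] supported this picture. MacGibbon, Carr and Page [6] objected that most emitted particles are not in causal contact, and that each has time to complete at most one bremsstrahlung. A parton simulation [7] also found no chromosphere. Later reviews [8] rely on [6], which to our knowledge remains the strongest analysis.

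All these negative results estimate the rates of particular processes. They leave open what happens with larger cross sections, multiparticle reactions or many more species. The gap matters in TeV gravity, since the causality argument already fails for quarks when $n>2$ [2].

We will show that the rates are not needed. Local conservation of energy and momentum keeps the radiation nearly as collimated as in free flight, and such a narrow beam contains too few soft states to carry the luminosity.

Some ingredients are known. Ideal radiation-dominated fireballs preserve their observed temperature [9]; here we allow arbitrary dissipation and arbitrary departures from equilibrium. Our weights derive from the conformal multiplier of Morawetz [10] and from the $r^p$ method of Dafermos and Rodnianski, which Bigorgne adapted to collisionless particles [11]. The nonrelativistic invariant $|\mathbf x-\mathbf vt|^2$ is standard in Boltzmann theory [12]. What we add are the resulting bounds on the entropy and the spectrum, and a weight that controls masses through the exclusion principle.

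## 2 Black hole evaporation and kinetic theory

We enclose the BH in the region $\mathcal T=\{r\le R,\ R\le t\le\tau\}$ of the brane, where $R$ is a few times the initial $r_H$ and $\tau-R$ is the lifetime. Nothing is assumed about the physics inside $\mathcal T$. Outside it we take flat space (curvature is discussed in Section 5) and a set of species that interact only among themselves. They have masses $m_i$, $g_i$ internal states and occupation numbers $f_i(t,\mathbf x,\mathbf p)\ge0$. We make three assumptions.

*(i)* The stress tensor is continuous, and collisions conserve energy and momentum locally:

$$
\Big(\partial_t+\frac{\mathbf p}{E}\cdot\nabla\Big)f_i=C_i\,,\qquad \sum_i g_i\int d^3p\;p^\mu C_i=0\,.\tag{1}
$$

The $C_i$ are otherwise arbitrary. They may contain any $N\to N'$ reactions, decays, screening, or the Landau–Pomeranchuk–Migdal effect as in [13].

*(ii)* The exterior is initially empty, so that $f_i=0$ for $r>t$.

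*(iii)* The massive species are fermions and obey $f_i\le1$, as in QED and perturbative QCD.

Let $\mathcal E$ be the net energy released into these species, and $g=\sum_ig_i$. We define $T_R$ by

$$
\mathcal E=\frac{\pi^3}{30}\,g\,R^2\,T_R^4\,\tau'\,,\qquad \tau'=\tau+5R\,.\tag{2}
$$

It is the temperature of a black sphere of radius $R$ that radiates $\mathcal E$ into $g$ bosonic states in a time $\tau'$. We will see that $T_R$ is comparable to $T$. Totals at time $t$ are denoted by

$$
\langle X\rangle_t=\sum_ig_i\int\frac{d^3x\,d^3p}{(2\pi)^3}\,f_i\,X\,.
$$

Let $p_r$ and $p_\perp$ be the radial and transverse momenta, and set $u=E-p_r$, $v=E+p_r$. Then

$$
uv=m^2+p_\perp^2\,,\qquad 2up_r=m^2+p_\perp^2-u^2\,,\qquad 4Ep_r=v^2-u^2\,,\tag{3}
$$

and along a free trajectory

$$
E\dot r=p_r\,,\qquad E\,\frac{d}{dt}(t-r)=u\,,\qquad E\dot u=-\frac{p_\perp^2}{r}\,.\tag{4}
$$

Consider a weight $\kappa$ that is *linear* in $(E,\mathbf p)$, with continuous, piecewise smooth coefficients depending on $(t,\mathbf x)$. Multiplying Eq. (1) by $\kappa$ and integrating eliminates the collision term. For $t\ge\tau$,

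$$
\langle\kappa\rangle_t=I+\int^t dt'\,\langle\dot\kappa\rangle_{t'}\,,\tag{5}
$$

where the integral covers the exterior of $\mathcal T$ and $I$ is the net amount of $\kappa$ that leaves $\mathcal T$. The singularity of $\mathbf x/r$ at the origin is harmless, because the flux through a small sphere vanishes with its area.

On $\mathcal T$ our weights will have the form $\kappa=\phi(r)u+\psi(r)E$, with $0\le\phi\le R^2$ and $0\le\psi\le\psi_0$. Let $\mathcal E_1,\mathcal E_2\ge0$ be the energies outside and inside $r=R$ at $t=\tau$. The radial flux of $u$ never exceeds that of $E$, since $up_r/E=p_r-p_r^2/E$. The side of $\mathcal T$ therefore contributes at most $(R^2+\psi_0)\mathcal E_1$, even if particles scatter back into it. Since $u\le2E$, the top contributes at most $(2R^2+\psi_0)\mathcal E_2$. Hence

$$
I\le(2R^2+\psi_0)\,\mathcal E\,.\tag{6}
$$

## 3 Thermal properties of the radiation

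We first take all the species to be massless, and we will bound in turn the apparent size, the entropy and the soft spectrum. With $\mathbf n=\mathbf p/E$, choose

$$
\kappa=\begin{cases}r^2u\,,& t-r\le\tau\,,\\[2pt] \tfrac12E\,|\mathbf x-(t-\tau)\mathbf n|^2\,,& t-r\ge\tau\,.\end{cases}\tag{7}
$$

The second line equals $\frac12[r^2+(t-\tau)^2]E-(t-\tau)\,\mathbf x\cdot\mathbf p$. It is thus linear in the momentum, matches the first line at $t-r=\tau$, and is constant in free flight. For the first line, Eqs. (3) and (4) give $E\dot\kappa=-ru^2\le0$. Equations (5) and (6) then imply

$$
\langle\kappa\rangle_t\le2R^2\mathcal E\qquad\text{for all }t\ge\tau\,.\tag{8}
$$

The impact parameter $b=rp_\perp/E$ satisfies $Eb^2\le2\kappa$. In the first region this follows from $p_\perp^2\le2Eu$. In the second, $b$ is the least distance from the origin to the line $\mathbf x+s\mathbf n$. Therefore

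$$
\boxed{\ \langle Eb^2\rangle_t\le(2R)^2\,\mathcal E\ }\tag{9}
$$

However far out the last scattering occurs, the image of the BH has an energy-weighted rms radius of at most $2R$. Free particles leaving $r=R$ almost tangentially already give $R$.

Next we count states. Let $k=\kappa/E$ and $dV=d^3x\,d\Omega_{\mathbf n}$. At time $t$ the first region is a shell of thickness $\tau$, in which $k<k_0$ selects a solid angle of at most $2\pi k_0/r^2$. In the second region it selects, for each $\mathbf n$, part of a ball of radius $\sqrt{2k_0}$. The total volume is at most $8\pi^2\tau k_0+\frac{16\pi^2}{3}(2k_0)^{3/2}$. So, for any function $H(k)$ that decreases to zero,

$$
\int H\,dV\le\int_0^\infty H(k)\,\big(8\pi^2\tau+16\pi^2\sqrt{2k}\big)\,dk\,.\tag{10}
$$

This bound does not grow with $t$.

The entropy of a Bose or Fermi mode obeys $s(f)\le\xi f-\ln(1-e^{-\xi})$ for every $\xi>0$. Take $\xi=E(1+k/4R^2)/\theta$, with $\theta>0$ arbitrary. By Eq. (8), $\langle\xi\rangle\le3\mathcal E/2\theta$. The logarithm sums to

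$$
\frac{g}{(2\pi)^3}\frac{\pi^4\theta^3}{45}\int\frac{dV}{(1+k/4R^2)^3}\le\frac{2\pi^3}{45}\,gR^2\theta^3\,(\tau+\sqrt2\pi R)\le\frac{4\mathcal E\theta^3}{3T_R^4}\,.
$$

The choice $\theta^4=3T_R^4/8$ gives, for the total entropy,

$$
\boxed{\ S\le2\,(8/3)^{1/4}\,\frac{\mathcal E}{T_R}\ }\tag{11}
$$

Thus the effective temperature $4\mathcal E/3S$ of any thermal shell is at least $0.52\,T_R$.

Finally, let $\mathcal E_\omega$ be the energy in modes with $E<\omega$ and $f_i\le\nu$. For any $k_0>0$ we have $E\le\kappa/k_0+E\,(1-k/k_0)_+$, where $x_+=\max(x,0)$. Summing over these modes with Eqs. (8) and (10),

$$
\mathcal E_\omega\le\frac{2R^2\mathcal E}{k_0}+\frac{g\nu\omega^4k_0}{8\pi}\Big(\tau+\frac{16}{15}\sqrt{2k_0}\Big)\,.
$$

Define $q^2=g\nu\omega^4R^2\tau'/\pi\mathcal E$ and take $k_0=4R^2/q$. Then

$$
\boxed{\ \frac{\mathcal E_\omega}{\mathcal E}\le q+1.51\,\frac{R}{\tau'}\sqrt q\,,\qquad q=\frac{\sqrt{30\nu}}{\pi^2}\Big(\frac{\omega}{T_R}\Big)^2\ }\tag{12}
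$$

The last term disappears for a steady source. The value $\nu=1$ includes all fermions, and also the modes that carry more than 98% of the energy of a Planck distribution in any frame. It therefore suffices to exclude a cold thermal shell.

## 4 Spectrum of massive particles

With masses, $E\,d(r^2u)/dt=r(m^2-u^2)$ can be positive, and Eq. (8) fails at large $r$. This is just where the photosphere of [3] would sit. We will show that the exclusion principle limits the effect.

Fix a length $\ell$ and a number $0<\eta\le1/2$, and define

$$
\rho=r+\tfrac14(t-r-\tau)_+\,,\qquad \Phi(\rho)=\begin{cases}\rho^2-2\rho^3/3\ell\,,&\rho\le\ell\,,\\ \ell^2/3\,,&\rho\ge\ell\,,\end{cases}
$$

$$
\kappa=\Phi\,u+\eta\,\big(\ell^2/3-\Phi\big)\,E\,.\tag{13}
$$

Equation (6) applies with $\psi_0=\eta\ell^2/3$. For $t\ge t_1\equiv\tau+4\ell$ we have $\rho\ge\ell$ everywhere, so that $\kappa=\ell^2u/3$.

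Let $\chi=1$ for $t-r>\tau$ and $\chi=0$ otherwise. From Eq. (4),

$$
E\dot\kappa=\Phi'\,(u-\eta E)\Big(p_r+\frac{\chi u}{4}\Big)-\frac{\Phi}{r}\,p_\perp^2\,.\tag{14}
$$

This is never positive for $\rho\ge\ell$. For $\rho<\ell$ we drop the negative term proportional to $\eta\chi Eu$, and use Eq. (3) together with $\chi\le1$, $r\le\rho$ and $\eta\le1/2$. We obtain

$$
E\dot\kappa\le c\,\Big(m^2-\frac{u^2}{4}-\frac{\eta v^2}{2}\Big)-a\,p_\perp^2\,,\tag{15}
$$

where $c=\Phi'/2=\rho\,(1-\rho/\ell)$ and $a=\Phi/\rho-\Phi'/2=\rho^2/3\ell$.

Massless species cannot make this positive. Massive ones can do so only if $u<2m$ and $v<m\sqrt{2/\eta}$, and since $uv\ge m^2$ the second condition requires $u>m\sqrt{\eta/2}$. So $\ln u$ ranges over an interval of length $\lambda/2$, with $\lambda=\ln(8/\eta)$.

We now use $f_i\le1$, $d^3p/E=\pi\,dp_\perp^2\,du/u$ and $\int dp_\perp^2\,(cm^2-ap_\perp^2)_+=c^2m^4/2a$. With $G=\sum_ig_im_i^4$ they give

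$$
\sum_ig_i\int\frac{d^3p}{(2\pi)^3}\,f_i\,\dot\kappa\le\frac{3G\lambda\ell}{32\pi^2}\Big(1-\frac\rho\ell\Big)_+^2\,.\tag{16}
$$

The four-volume between $\rho$ and $\rho+d\rho$ is at most $4\pi\tau\rho^2d\rho$ for $0\le t-r\le\tau$, and it is $\frac{16\pi}{3}\rho^3d\rho$ for $t-r>\tau$. The integral of Eq. (16) is then at most $G\lambda\ell^4(\tau+2\ell/3)/80\pi$.

We insert this in Eq. (5), divide by $\ell^2/3$, and set $\mu^4=G/gT_R^4$. For all $t\ge t_1$,

$$
\langle u\rangle_t\le\delta\,\mathcal E\,,\qquad \delta=\eta+\frac{6R^2}{\ell^2}+\frac{9\lambda\mu^4}{8\pi^4}\,\frac{\ell^2}{R^2}\Big(1+\frac{2\ell}{3\tau'}\Big)\,.\tag{17}
$$

If $\mu^2\le1/2$ we may choose $\eta=\mu^2$ and $\ell=2\pi R/[\mu(3\lambda)^{1/4}]$, so that

$$
\delta=\mu^2\Big[1+\frac{3\sqrt{3\lambda}}{\pi^2}\Big(1+\frac{\ell}{3\tau'}\Big)\Big]\,,\qquad\lambda=\ln\frac{8}{\mu^2}\,.\tag{18}
$$

A particle of Lorentz factor $\gamma$ has $u\ge m^2/2E=E/2\gamma^2$, and by Cauchy–Schwarz $\langle m\rangle^2\le\langle E\rangle\langle m^2/E\rangle$. The energy in slow particles and the final multiplicities $N_i$ therefore satisfy

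$$
\boxed{\ \mathcal E(\gamma<\gamma_0)\le2\gamma_0^2\,\delta\,\mathcal E\,,\qquad\sum_im_iN_i\le\sqrt{2\delta}\;\mathcal E\ }\tag{19}
$$

For a single mass $m$ and $\tau\gtrsim\ell$, this gives $N=O\big((\mathcal E/T_R)\ln^{1/4}(T_R/m)\big)$. Free Hawking emission has $N\sim\mathcal E/T$, so the bound is optimal up to a constant and the logarithm. Electrons with $\gamma\sim(T/T_c)^{1/2}$, as predicted in [3], can carry only a vanishing fraction of the energy as $T$ grows.

It remains to bound the photons or gluons that accompany the massive fermions. Suppose that collisions stop beyond some radius $r_d\ge\max(\ell,R)$, so that particles cross it only outwards. Applying Eq. (5) inside $r_d$, with the outflow included, gives $\sum_{\rm exit}u\le\delta\mathcal E$. In terms of $J=r_dp_\perp$,

$$
\sum_{\rm exit}J^2/E\le2r_d^2\,\delta\,\mathcal E\,.\tag{20}
$$

Little energy can linger inside. The weight $(t-r-t_1)_+E$ vanishes at $t_1$ and has derivative at most $u$, so its total is at most $(t-t_1)\,\delta\mathcal E$. At $t_2=t_1+r_d+\ell$ this weight is at least $\ell E$ for $r\le r_d$. The energy still inside is then at most $(1+r_d/\ell)\,\delta\mathcal E$.

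The rest exits during $r_d\le t\le t_2$, an interval of length $\tau+5\ell$. The number of states crossing the sphere is $g_i\,dt\,dE\,dJ^2/2\pi$. We sum the inequality $E\le J^2/Eb_0^2+E\,(1-J^2/E^2b_0^2)_+$ over modes with $E<\omega$ and $f_i\le\nu$. The result is at most

$$
\frac{2r_d^2\,\delta\,\mathcal E}{b_0^2}+\frac{g\nu\,(\tau+5\ell)\,\omega^4b_0^2}{16\pi}\,.
$$

Minimizing over $b_0$ we obtain, for all species together,

$$
\boxed{\ \frac{\mathcal E_\omega}{\mathcal E}\le\delta\Big(1+\frac{r_d}{\ell}\Big)+q\,\frac{r_d}{R}\sqrt{\frac{\delta\,(\tau+5\ell)}{2\tau'}}\ }\tag{21}
$$

## 5 Long range forces, fluids and curvature

The assumptions of Section 2 can be relaxed in three ways.

*(i) Gauge fields.* Write $e$, $F$, $P_r$ and $P_t$ for the energy density, the radial energy flux, and the radial and mean transverse pressures. The moments of $u^2$, $v^2$ and $p_\perp^2$ with the measure $f\,d^3p/(2\pi)^3E$ are

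$$
e-2F+P_r\,,\qquad e+2F+P_r\,,\qquad 2P_t\,.
$$

For massless species, our estimates of $\dot\kappa$ use only that these three quantities are nonnegative and that the trace vanishes. A classical Maxwell or Yang–Mills field has the same properties, and its energy flux never exceeds $e$. It may therefore be added to the conserved stress tensor. Equations (9), (11), (12) and (19) still hold for the particles, provided that the total $P_r$ integrated over the side of $\mathcal T$ is nonnegative. This covers Coulomb forces and collective plasma fields.

*(ii) Nonlocal collisions.* The simulation in [4] lets particles on opposite sides of the BH collide, at radii up to $\sim1/m$. We can allow any such physics by taking $R\sim1/m$. For a steady source Eq. (2) then gives $T_R\sim\sqrt{mT}$. Final energies of order $m$ are thus still excluded at large $T/m$.

*(iii) Steady winds.* For a steady spherical flow we can drop the particle description and include gravity. In the brane metric $ds^2=-h\,dt^2+dr^2/h+r^2d\Omega^2$, with $h=1-(r_H/r)^{n+1}$, the conservation equations are (cf. [14])

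$$
4\pi r^2hF=L\,,\qquad P_r'+\frac{h'}{2h}(e+P_r)+\frac2r(P_r-P_t)=0\,,
$$

where $L$ is the luminosity. Assume the null energy condition $e-P_r\ge2(F-P_r)$, and $P_r(R)\ge0$. Allow a trace $e-P_r-2P_t\le\vartheta\,(e-P_r)$ with constant $\vartheta<1$, due for example to a running coupling. Take $R$ large enough that $rh'\le2(1-\vartheta)h$ for $r\ge R$. Then $W=4\pi r^2h\,(F-P_r)$ obeys

$$
W'=-4\pi\Big[2rhP_t-\frac{r^2h'}{2}(e-P_r)\Big]\le-\Big[\frac{2(1-\vartheta)}{r}-\frac{h'}{h}\Big]W\,.
$$

Since $W(R)\le L$, it follows that

$$
\frac WL\le\frac{h(r)}{h(R)}\Big(\frac Rr\Big)^{2-2\vartheta}\,.\tag{22}
$$

Consider a fluid with velocity $\beta$, rest frame density $\epsilon$ and radial pressure $p_\parallel$, viscous stresses included. It has

$$
\frac WL=\frac1{\gamma^2}\Big[\frac1{1+\beta}-\frac{p_\parallel}{\beta(\epsilon+p_\parallel)}\Big]\simeq\frac{1}{2\gamma^2}\,\frac{\epsilon-p_\parallel}{\epsilon+p_\parallel}\qquad(\gamma\gg1)\,.
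$$

If $p_\parallel/\epsilon$ stays below 1 by a finite margin, an ultrarelativistic wind must accelerate at least as fast as $r^{1-\vartheta}$. Near equilibrium this ratio is $1/3$. So for $\vartheta<2/3$ the profile $\gamma\propto r^{1/3}$ of [3,5] cannot describe a plasma close to equilibrium at large $r$.

## 6 Cosmogenic black holes

To obtain numbers we need $\mathcal E/\tau$. We estimate it in geometrical optics, where the BH radiates as a black sphere of radius $b_c$, with [15]

$$
b_c^2=\frac{n+3}{n+1}\Big(\frac{n+3}{2}\Big)^{\frac{2}{n+1}}r_H^2\,.
$$

The mean luminosity is $(n+3)/(n+1)$ times the initial one, and we conservatively give every state the fermionic factor $7/8$. We take $R=5r_H$, where $1-h<1\%$ for $n\ge2$. For $\tau\gg R$ we find $T_R\approx0.65\,T$ if $n=2$ and $T_R\approx0.55\,T$ if $n=6$. An error of a factor 2 in the luminosity would shift $T_R$ by less than 20%.

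The examples below have $n=2$, $M_D=1$ TeV and $\nu=1$.

*(i)* For $T=10$ GeV we have $M\approx2\times10^7$ GeV, $R\approx0.12\ {\rm GeV}^{-1}$ and $\tau\approx7\times10^3\ {\rm GeV}^{-1}$. In the $e^\pm\gamma$ plasma, Eq. (18) gives $\delta\approx2\times10^{-8}$. At most one $e^\pm$ escapes per 2.5 GeV of electromagnetic energy, and those below 100 MeV carry less than 0.2% of it. Even if collisions persist up to $r_d=1/\alpha^2m_e$, Eq. (21) leaves at most about 2% of the energy below 5 MeV.

*(ii)* For the same BH, massless quarks and gluons below 1 GeV carry less than 1.4% of the QCD energy. If we give three flavours a mass of 0.3 GeV and take $r_d=2$ fm, the bound is below 7%.

*(iii)* A 10 TeV BH has $T\approx120$ GeV and lives for only about $2.5R$, so it is far from steady. Here $T_R\approx57$ GeV, and massless partons below 1 GeV carry less than 0.3% of the QCD energy.

## 7 Summary and outlook

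Earlier work concluded that Hawking particles interact too rarely to form a photosphere or a chromosphere. We have shown that, within local kinetic theory, no rate of interaction can form one. The apparent size, the entropy, the multiplicity and the soft spectrum obey Eqs. (9), (11), (12), (19) and (21), which contain no cross section. They apply for any $n$, including four-dimensional primordial BHs, and require neither spherical symmetry nor a steady state.

The results have the following limits.

*(i)* They allow distortions of order one in the spectrum. For two-body bremsstrahlung in QED, the estimates in [6] indicate a far smaller effect.

*(ii)* They are informative only when $T_R$ is well above the masses of the interacting species. Heavier particles must be treated as spectators, and the bounds say little about QCD for $T\approx1$ GeV.

*(iii)* Massive bosons are covered only if $f_i\le\nu_i$ for some constant, in which case $G=\sum_ig_i\nu_im_i^4$.

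*(iv)* They concern on-shell particles expanding into empty space. They do not address a BH inside an ambient plasma [16], nor the off-shell showers and hadronization that produce the 0.2 GeV peak found in [2].

A natural next step is to include those showers as a source in Eq. (5), and so to test whether overlapping jets from a BH fragment independently.

## References

[1] N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B 429 (1998) 263.

[2] I. Mastromatteo, P. Draggiotis and M. Masip, arXiv:0901.0325; P. Draggiotis, M. Masip and I. Mastromatteo, arXiv:0805.1344.

[3] A. F. Heckler, Phys. Rev. D 55 (1997) 480.

[4] J. M. Cline, M. Mostoslavsky and G. Servant, Phys. Rev. D 59 (1999) 063009.

[5] J. I. Kapusta, arXiv:astro-ph/0008222; R. G. Daghigh and J. I. Kapusta, Phys. Rev. D 65 (2002) 064028.

[6] J. H. MacGibbon, B. J. Carr and D. N. Page, arXiv:0709.2380; D. N. Page, B. J. Carr and J. H. MacGibbon, arXiv:0709.2381.

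[7] C. Alig, M. Drees and K. Oda, JHEP 0612 (2006) 049.

[8] B. J. Carr, K. Kohri, Y. Sendouda and J. Yokoyama, arXiv:0912.5297; T. N. Ukwatta et al., arXiv:1510.04372.

[9] B. Paczyński, Astrophys. J. 308 (1986) L43; J. Goodman, Astrophys. J. 308 (1986) L47; A. M. Beloborodov, arXiv:1011.6005.

[10] C. S. Morawetz, Comm. Pure Appl. Math. 15 (1962) 349.

[11] M. Dafermos and I. Rodnianski, arXiv:0910.4957; L. Bigorgne, arXiv:2006.03579.

[12] R. J. DiPerna and P.-L. Lions, Ann. Math. 130 (1989) 321.

[13] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 0301 (2003) 030.

[14] S. M. Christensen and S. A. Fulling, Phys. Rev. D 15 (1977) 2088.

[15] R. Emparan, G. T. Horowitz and R. C. Myers, Phys. Rev. Lett. 85 (2000) 499.

[16] M. Vanvlasselaer, S. Trifinopoulos, A. P. Klipfel and D. I. Kaiser, arXiv:2603.15746.
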